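\documentclass[reqno,12pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\0}{\mathbf{0}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\haar}{\nu_{\mathrm{Haar}}}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Gram}{Gram}
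\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Tangent lattices on hypersurfaces]{The shape of tangent lattices on\\ hypersurfaces of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} 11D45 (11H06, 11H60, 11P55, 14G05, 14G40)}

\begin{abstract}
The mean value formulae of Siegel and Rogers are shown to hold for the tangent lattices at the rational points of any smooth hypersurface of degree at least three and sufficiently large dimension. It follows that these lattices have no escape of mass, that all but an exponentially small proportion of them are semistable, and that their short vectors obey a Poisson law as the dimension grows. The proof is by the circle method.
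\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F\in\ZZ[x_1,\dots,x_n]$ be a non-singular form of degree $d\geq 3$, so that
$$
X:\quad \{F(\x)=0\}\subset\PP^{n-1}
$$
is a smooth hypersurface of dimension $m=n-2$. Represent a point $x\in X(\QQ)$ by a primitive vector $\x\in\ZZ^n$, write $|\cdot|$ for the Euclidean norm, and let $\pi_\x$ be the orthogonal projection onto $\x^\perp$. The \emph{tangent lattice} at $x$ is
$$
T_x=|\x|^{-1}\pi_\x(\Lambda_\x),\qquad\text{where}\quad \Lambda_\x=\{\y\in\ZZ^n:\y\cdot\nabla F(\x)=0\}.
$$
This is the fibre of the tangent bundle with its natural integral structure and metric (see \cite[\S 3]{BS}). It has rank $m$, and the reciprocal of its covolume is the anticanonical height
$$
H(x)=\frac{g(\x)|\x|^{n-1}}{|\nabla F(\x)|},\qquad\text{where}\quad g(\x)=\gcd(\nabla F(\x)).
$$
We suppose throughout that $X(\QQ)\neq\emptyset$. If $n>2^d(d-1)$, then by work of Birch \cite{Birch} and Peyre \cite[\S 5]{P1} there is a constant $c_X>0$ such that
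\begin{equation}\label{eq:birch}
\#\{x\in X(\QQ):H(x)\leq B\}\sim c_XB.
\end{equation}

Thus the covolumes of the tangent lattices are understood. Peyre \cite{P2} has raised the finer problem of understanding their shapes, as measured by Arakelov slopes. The maximal slope $\sigma_{\max}(T)$ of a lattice $T$ is the largest value of $-\log\covol(T')/\rank(T')$ on non-zero sublattices $T'$, and the minimal slope is $\sigma_{\min}(T)=-\sigma_{\max}(T^*)$, where $T^*$ is the dual lattice. One calls $T$ \emph{semistable} if the two agree. The \emph{freeness} of a point with $H(x)>1$ is
$$
\ell(x)=\frac{\max\{m\,\sigma_{\min}(T_x),0\}}{\log H(x)}\in[0,1].
$$
All of this information is contained in the height and the unimodular lattice $L_x=H(x)^{1/m}T_x$. Let $\mathscr L_m$ be the space of isometry classes of unimodular lattices of rank $m$, with its Haar probability measure $\haar$. Let $\nu_B$ be the distribution of $L_x\in\mathscr L_m$ when $x$ is drawn uniformly from the points counted in \eqref{eq:birch}. The most complete answer that one could hope for is the weak convergence
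\begin{equation}\label{eq:hope}
\nu_B\longrightarrow\haar\qquad(B\to\infty).
\end{equation}

For projective space the analogue of \eqref{eq:hope} follows from work of Schmidt \cite{Sch2}. Browning, Horesh and Wilsch \cite{BHW} have determined the limiting distribution for Grassmannians, where the tangent lattices are tensor products, and Di \cite{Di} has extended this to number fields. In \cite{BHW} the result is used to answer, for Grassmannians, a question of Peyre \cite[\S 9]{P2} on counting points by maximal slope. These arguments depend on a transitive group action.

For hypersurfaces of degree $d\geq 3$, the strongest result that we know of is that of Browning and Sawin \cite{BS}. They show that if $n>3(d-1)2^{d-1}$, then $\ell(x)$ exceeds a positive constant for almost all $x$. This allows the successive minima of a typical tangent lattice to differ by a power of the height, and so it is consistent with all of the mass of $\nu_B$ escaping to infinity.

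We shall prove that no mass escapes, and that \eqref{eq:hope} holds at the level of moments of any given order once $n$ is large enough. For a function $f$ on $(0,\infty)$ and a lattice $L$, put $\widehat f(L)=\sum_{\z\in L\setminus\{\0\}}f(|\z|)$.

\begin{thm}\label{t:1}
There is an absolute constant $C_0$ with the following property. Let $d\geq 3$, let $k\geq 1$, and suppose that
\begin{equation}\label{eq:n}
n\geq 2^d\binom{d+k}{k}^{C_0}.
\end{equation}
Then the measures $\nu_B$ are tight. Moreover, if $\nu$ is any weak limit of $\nu_B$ along a sequence $B\to\infty$, then
\begin{equation}\label{eq:moments}
\int\prod_{i\leq j}\widehat f_i(L)\prod_{j<i\leq k}\widehat f_i(L^*)\,\mathrm d\nu(L)
=\int\prod_{i\leq j}\widehat f_i(L)\prod_{j<i\leq k}\widehat f_i(L^*)\,\mathrm d\haar(L)
\end{equation}
for every $0\leq j\leq k$ and all non-negative Borel functions $f_1,\dots,f_k$.
\end{thm}

Finitely many moments need not determine a measure, so we do not prove \eqref{eq:hope} itself for a fixed hypersurface. However, the case $k=1$ already shows that the slopes at a typical point differ by a bounded amount, and usually not at all.

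\begin{cor}\label{c:free}
Suppose that \eqref{eq:n} holds with $k=1$, and let $B\to\infty$.
\begin{enumerate}
\item If $\psi(B)\to\infty$, however slowly, then $\ell(x)\geq 1-\psi(B)/\log B$ for all but $o(B)$ of the points with $H(x)\leq B$.
\item The lattice $T_x$ is semistable, and $\ell(x)=1$, for a proportion at least $1-0.94^m+o(1)$ of these points.
\item We have
$$
1-0.94^m+o(1)\leq\frac{\#\{x\in X(\QQ):\sigma_{\max}(T_x)\leq\log B\}}{c_XB^m}\leq 1+o(1).
$$
\end{enumerate}
\end{cor}

Part (2) may be compared with the theorem of Shapira and Weiss \cite{SW} that a Haar random lattice of large rank is usually semistable. Part (3) answers Peyre's counting question for $X$ up to an exponentially small relative error. The higher moments determine the law of the short vectors in large dimension.

\begin{cor}\label{c:poisson}
Fix $d\geq 3$ and $J\geq 1$. For each large $n$, choose any hypersurface $X\subset\PP^{n-1}$ as above and any weak limit $\nu$ as in Theorem \ref{t:1}. Draw $L$ according to $\nu$, and let $\mathscr V_1\leq\mathscr V_2\leq\cdots$ be the volumes of the balls in $\RR^m$ whose radii are the lengths of the non-zero pairs $\pm\z\in L$. Then, as $n\to\infty$, the vector $(\mathscr V_1,\dots,\mathscr V_J)$ converges in distribution to the first $J$ points of a Poisson process of intensity $\frac12$ on $(0,\infty)$. The same holds for $L^*$.
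\end{cor}

Like Browning and Sawin, we count integer solutions of
\begin{equation}\label{eq:system}
F(\x)=\y_1\cdot\nabla F(\x)=\dots=\y_k\cdot\nabla F(\x)=0.
\end{equation}
The difficulty is that we must count classes $\y_i$ modulo $\x$ whose length is only about $|\x|^{(d-2)/m}$. We fibre the count over a parameter $\theta\in[0,1]^k$ that records the components of the $\y_i$ along $\x$. After a change of basis, each fibre is a counting problem in a box whose shape reflects the Diophantine properties of $\theta$. When all of its sides are long, the circle method applies uniformly in $\theta$. Here we use Birch's method \cite{Birch}, with ideas from its extensions to linear subspaces by Brandes \cite{Br}, to unequal boxes by Schindler \cite{S1}, and to rational pencils by Dietmann \cite{Diet} and Schindler \cite{S3}. The main term is never computed directly. We identify it by evaluating one count in two ways, a device used for biprojective hypersurfaces by Schindler \cite{S2} and by Browning and Hu \cite[Lemma 3.3]{BH}. The remaining $\theta$ form a set of small measure, on which we need an upper bound that allows for polars of $F$ of low rank. All of this is carried out in \S \ref{s:2}, and the results above are deduced in \S \ref{s:3}.

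\section{Tangent vectors and the circle method}\label{s:2}

Let $\mathscr P_k$ be the cone of positive definite real symmetric $k\times k$ matrices. A function $f$ on $\mathscr P_k$ is always extended by zero to singular matrices. For $L\in\mathscr L_m$ we put
$$
\Sigma_f(L)=\sum_{\z_1,\dots,\z_k\in L}f(\Gram(\z_1,\dots,\z_k)),
\qquad
\langle f\rangle=\int_{(\RR^m)^k}f(\Gram(\z_1,\dots,\z_k))\,\mathrm d\z.
$$
Only linearly independent tuples contribute to $\Sigma_f(L)$. This section is devoted to the following estimate.

\begin{thm}\label{t:2}
Assume \eqref{eq:n}. Let $f$ and $W$ be smooth compactly supported functions on $\mathscr P_k$ and $(0,\infty)$, respectively. Then for $P\geq 1$ we have
$$
\sum_{x\in X(\QQ)}W\Big(\frac{H(x)}{P^{n-d}}\Big)\big(\Sigma_f(L_x)-\langle f\rangle\big)\ll P^{n-d-1/2}.
$$
\end{thm}

Implied constants may depend on $F$, $k$, $f$ and $W$, but not on $P$ or on the parameters $\theta$ and $Y$ introduced below. We may assume that $P$ is large, and we write $\ee(z)=\exp(2\pi iz)$.

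Put $N=\binom{d+k}{k}$, so that $N>\max\{d,k\}$, and set
$$
K=2d(k+1),\qquad \eta=N^{-C_1},\qquad \ve=\eta N^{-5},\qquad c=2^dK/\ve,\qquad M=P^\ve.
$$
The notation $A\lesssim A'$ means that $|A|\ll P^{\eta N^C}A'$, for an absolute constant $C$ that does not depend on $C_1$. Only finitely many values of $C$ occur, and we fix the absolute constant $C_1$ so large that $\eta N^C\leq\frac12$ for all of them. We then take $C_0\geq 2C_1+15$. Two scales will be relevant, namely
$$
Y_0=P^{(d-2)/m}\qquad\text{and}\qquad Y_1=P^d.
$$
It follows from \eqref{eq:n} that
\begin{equation}\label{eq:sizes}
n\geq c\qquad\text{and}\qquad Y_0^{kc+k^2}\leq P^\eta.
\end{equation}

\subsection{A family of counting functions}

By the Nullstellensatz there is an integer $g_0\geq 1$ such that $g(\x)\mid g_0$ for every primitive $\x$. Fix a positive divisor $\gamma$ of $g_0$, and let $\chi$ be the characteristic function of the primitive vectors with $g(\x)=\gamma$. For $\xi\in\RR^n\setminus\{\0\}$ put
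$$
W_\gamma(\xi)=W\Big(\frac{\gamma|\xi|^{n-1}}{|\nabla F(\xi)|}\Big),
\qquad
\rho(\xi)=\Big(\frac{|\nabla F(\xi)|}{\gamma|\xi|}\Big)^{1/m}.
$$
Suppose that $F(\x)=0$ and $\chi(\x)=1$, and write $\xi=\x/P$. Then $W(H(x)/P^{n-d})=W_\gamma(\xi)$. The lattice $\Lambda_\x$ has covolume $|\nabla F(\x)|/\gamma$ and contains $\x$ as a primitive vector, whence
\begin{equation}\label{eq:Lx}
L_x=\frac{\pi_\x(\Lambda_\x)}{Y_0\rho(\xi)}.
\end{equation}

Fix a smooth compactly supported function $\phi$ on $\RR$ with $\int\phi=1$. For $\zeta=(\zeta_1,\dots,\zeta_k)\in(\RR^n)^k$ define
$$
w(\xi,\zeta)=W_\gamma(\xi)\,|\xi|^k\,
f\Big(\frac{\Gram(\pi_\xi\zeta_1,\dots,\pi_\xi\zeta_k)}{\rho(\xi)^2}\Big)
\prod_{i=1}^k\phi\Big(\frac{\zeta_i\cdot\xi}{|\xi|}\Big).
$$
This weight is smooth and compactly supported, and $\xi,\zeta_1,\dots,\zeta_k$ are linearly independent on its support. Given $\theta\in[0,1]^k$ and $Y\in\{Y_0,Y_1\}$, we attach to $(\x,\y_1,\dots,\y_k)$ the coordinates
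$$
\xi=\frac{\x}{P},\qquad \zeta_i=\frac{\y_i-\theta_i\x}{Y}.
$$
Our counting function is
$$
R(\theta,Y)=\sum\chi(\x)\,w(\xi,\zeta),
$$
where the sum is over the integer solutions of \eqref{eq:system}. Its expected order of magnitude is
$$
Z(Y)=\frac{D^n}{P^d(YP^{d-1})^k},\qquad\text{where}\quad D=PY^k.
$$

\begin{lem}\label{lem:two}
We have
\begin{align}
\int_{[0,1]^k}\frac{R(\theta,Y_0)}{Z(Y_0)}\,\mathrm d\theta
&=P^{d-n}\sum_{F(\x)=0}\chi(\x)W_\gamma(\x/P)\,\Sigma_f(L_x),\label{eq:short}\\
\frac{R(\0,Y_1)}{Z(Y_1)}
&=P^{d-n}\sum_{F(\x)=0}\chi(\x)W_\gamma(\x/P)\,\langle f\rangle+O(P^{-1}).\label{eq:long}
\end{align}
\end{lem}

\begin{proof}
For \eqref{eq:short}, fix $\x$ and the classes of the $\y_i$ in $\Lambda_\x/\ZZ\x$. The sum over a class unfolds the integral over $\theta_i\in[0,1]$ to
$$
\int_\RR\phi\Big(\frac{\y_i\cdot\x/|\x|-\theta_i|\x|}{Y_0}\Big)\mathrm d\theta_i=\frac{Y_0}{P|\xi|}.
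$$
The identity now follows from \eqref{eq:Lx}, since $Z(Y_0)=P^{n-d}(Y_0/P)^k$.

For \eqref{eq:long}, note that $\Lambda_\x$ contains $n-1$ independent vectors of length $O(P^{d-1})$. It therefore has a fundamental domain of diameter $O(Y_1/P)$, and so
$$
\sum_{\y\in\Lambda_\x^k}w(\xi,\y/Y_1)
=\Big(\frac{\gamma Y_1^{n-1}}{|\nabla F(\x)|}\Big)^k
\Big(\int_{(\nabla F(\xi)^\perp)^k}w(\xi,\zeta)\,\mathrm d\zeta+O(P^{-1})\Big).
$$
The integral equals $W_\gamma(\xi)|\xi|^k\rho(\xi)^{mk}\langle f\rangle$. Hence the right hand side is
$$
P^{d-n}Z(Y_1)\big(W_\gamma(\xi)\langle f\rangle+O(P^{-1})\big).
$$
By \eqref{eq:birch} there are $O(P^{n-d})$ vectors $\x$ to sum over.
\end{proof}

We next choose coordinates adapted to $\theta$ and $Y$. For $(t,\bs)\in\RR\times\RR^k$ put
$$
\iota(t,\bs)=\Big(\frac tP,\frac{\bs-t\theta}{Y}\Big),
$$
so that $\Gamma=\iota(\ZZ^{k+1})$ has covolume $1/D$. Let $(t_l,\bs_l)$, for $0\leq l\leq k$, be a basis of $\ZZ^{k+1}$ whose image is a Minkowski reduced basis of $\Gamma$. Put $V_l=|\iota(t_l,\bs_l)|^{-1}$, and order the basis so that $V_0\leq\dots\leq V_k$. The images of the standard basis vectors have length $O(P^{-1}+Y^{-1})$. Thus
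\begin{equation}\label{eq:V}
V_0\cdots V_k\asymp D\qquad\text{and}\qquad V_0\gg\min\{P,Y\}.
\end{equation}
Let $(a_l,\bb_l)$ be the dual basis of $\ZZ^{k+1}$. Since our basis is reduced, we have
\begin{equation}\label{eq:reduced}
a_lt+\bb_l\cdot\bs\ll V_l\,|\iota(t,\bs)|
\end{equation}
for all real $(t,\bs)$. In particular,
\begin{equation}\label{eq:ab}
|\bb_l|\ll V_l/Y\qquad\text{and}\qquad a_l+\bb_l\cdot\theta\ll V_l/P.
\end{equation}
We make the unimodular substitution
$$
\bv_l=a_l\x+\sum_ib_{li}\y_i,\qquad
\x=\sum_lt_l\bv_l,\qquad
\y_i=\sum_ls_{li}\bv_l.
$$
By \eqref{eq:reduced} and the definition of $V_l$, the weight $w$ is a function of the variables $\bv_l/V_l$ whose support and derivatives are bounded uniformly in $\theta$ and $Y$.

Finally, we introduce the linear forms
$$
\ell_0(\tau)=\sum_la_l\tau_l,\qquad \ell_i(\tau)=\sum_lb_{li}\tau_l\quad(1\leq i\leq k)
$$
in $\tau=(\tau_0,\dots,\tau_k)$. They are a $\ZZ$-basis for the integral linear forms, dual to the basis of $\ZZ^{k+1}$ that consists of $\bt=(t_l)_l$ and the vectors $\bs^{(i)}=(s_{li})_l$.

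\subsection{The exponential sums}

For a form $\Phi$ in $n$ variables, let $\cod\Phi$ denote the codimension of $\{\nabla\Phi=\0\}$ in $\CC^n$. Thus $\cod F=n\geq c$.

The two lemmas in this subsection share the following hypotheses. Let $e\in\{d-1,d\}$, let $1\leq r\leq k$ and let $1\leq A\leq P^\eta$. Let $\Phi_1,\dots,\Phi_r\in\ZZ[\x]$ be forms of degree $e$ with coefficients $O(A)$, such that
\begin{equation}\label{eq:pencil}
\cod(b_1\Phi_1+\dots+b_r\Phi_r)\geq c\qquad\text{for all }\bb\in\QQ^r\setminus\{\0\}.
\end{equation}
Let $1\leq p\leq k+1$ and let $P^\eta\leq U_1,\dots,U_p\leq P^K$. For $\bv=(\bv_1,\dots,\bv_p)\in(\RR^n)^p$ we write, in multi-index notation,
$$
\Phi_j^{\bv}(\tau)=\Phi_j(\tau_1\bv_1+\dots+\tau_p\bv_p)=\sum_{|I|=e}\Phi_{j,I}(\bv)\tau^I.
$$
There are at most $N$ multi-indices $I$.

\begin{lem}\label{lem:weyl}
Let $\psi(\bv)$ be the sum of $\sum_{j,I}\lambda_{j,I}\Phi_{j,I}(\bv)$ and a real polynomial of degree less than $e$, where $\lambda_{j,I}\in\RR$. Let $\mathscr B$ be a product of intervals on which $|\bv_l|\ll U_l$ for each $l$. Suppose that
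$$
\Big|\sum_{\bv\in\mathscr B\cap\ZZ^{np}}\ee(\psi(\bv))\Big|\geq P^{-K}(U_1\cdots U_p)^n,
$$
and put $\Delta=(AM^d)^{kN}$. Then there is a positive integer $q\leq\Delta$ such that $\|q\lambda_{j,I}\|\leq\Delta/U^I$ for all $j$ and $I$.
\end{lem}

\begin{proof}
Fix $I$, and write $\tau^I=\tau_{l_1}\cdots\tau_{l_e}$ with $U_{l_e}=\max_aU_{l_a}$. Apply Weyl differencing in $\bv_{l_1},\dots,\bv_{l_{e-1}}$, with shifts $\bh=(\bh_1,\dots,\bh_{e-1})$. The resulting phase is linear, and the coefficient of the $i$th coordinate of $\bv_{l_e}$ is
$$
\psi_i(\bh)=\sum_j\lambda_{j,I}\Psi_{j,i}(\bh),
\qquad\text{where}\quad
\Psi_{j,i}(\bh)=\partial_{\bh_1}\cdots\partial_{\bh_{e-1}}\frac{\partial\Phi_j}{\partial x_i}.
$$
We sum over $\bv_{l_e}$ and use the pigeonhole principle, as in \cite[Lemmas 2.1 and 2.2]{Birch}. This shows that there are
$$
\gg P^{-2^{e-1}K}(\log P)^{-n}\prod_{a<e}U_{l_a}^n
$$
integer tuples $\bh$ with $|\bh_a|\ll U_{l_a}$ and $\|\psi_i(\bh)\|<1/U_{l_e}$ for all $i$.

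We now use Davenport's shrinking lemma \cite[Lemma 12.6]{Dav}, in the form given in \cite[Lemma 5.1]{BS}. It states that if $\mathbf A$ is a real symmetric $n\times n$ matrix, $U\ll U'$, $U'>2$ and $0<z\leq 1$, then
$$
\#\{\bh\in\ZZ^n:|\bh|<U,\ \|\mathbf A\bh\|<1/U'\}
\ll z^{-n}\,\#\{\bh\in\ZZ^n:|\bh|<zU,\ \|\mathbf A\bh\|<z/U'\}.
$$
Apply this to each $\bh_a$ in turn, with $z=M/U_{l_a}$. We obtain a set $\mathscr H$ of
$$
\gg P^{-2^{e-1}K}(\log P)^{-n}M^{(e-1)n}
$$
tuples with $|\bh|\ll M$ and $\|\psi_i(\bh)\|<M^{e-1}/U^I$ for all $i$.

Consider the integer matrix with rows $(\Psi_{j,i}(\bh))_{j\leq r}$, indexed by $\bh\in\mathscr H$ and $i\leq n$. If its rank were less than $r$, then for some non-zero $\bb\in\QQ^r$ the set $\mathscr H$ would lie in the cone defined by $\sum_jb_j\Psi_{j,i}(\bh)=0$ for all $i$. This cone meets the diagonal $\bh_1=\dots=\bh_{e-1}$ in the locus $\nabla(\sum_jb_j\Phi_j)=\0$, so it has codimension at least $c$, by \eqref{eq:pencil}. Its degree is bounded, and therefore $\#\mathscr H\ll M^{(e-1)n-c}$. This is impossible, since $M^c=P^{2^dK}$.

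Hence there is a non-zero $r\times r$ minor $q_I\ll(AM^{e-1})^r$, and Cramer's rule gives $\|q_I\lambda_{j,I}\|\ll(AM^{e-1})^r/U^I$ for every $j$. We take $q=\prod_I|q_I|$.
\end{proof}

We shall also use this in the form of an upper bound that tolerates side conditions of lower degree. Let $\bv$ be uniformly distributed on the integer points of a box with sides $\asymp U_l$ that is centred at the origin.

\begin{lem}\label{lem:upper}
Let $\mathcal L$ be a homomorphism from the group of integral forms of degree $e$ in $\tau_1,\dots,\tau_p$ to $\ZZ^{p'}$, for some $p'\geq 1$. Suppose that $\mathcal L$ takes at least $T$ distinct values on forms $\sum_Ic_I\tau^I$ with $c_I\lesssim U^I$. Let $\mathscr A$ be the event that
$$
\mathcal L(\Phi_j^\bv)=\boldsymbol\psi_j(\bv)\qquad(1\leq j\leq r),
$$
where the $\boldsymbol\psi_j$ are vectors of integer polynomials of degree less than $e$. Let $\mathscr E$ be the event that a given finite set of integer polynomials of degree less than $e$ vanishes at $\bv$. Then
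$$
\Pr(\mathscr A\cap\mathscr E)\lesssim T^{-r}\Pr(\mathscr E)+P^{-K},
$$
uniformly in $\mathcal L$ and in all of these polynomials.
\end{lem}

\begin{proof}
The probability is the integral over $\alpha_1,\dots,\alpha_r\in(\RR/\ZZ)^{p'}$ of the mean value of
$$
\mathbf 1_{\mathscr E}(\bv)\,\ee\Big(\sum_j\alpha_j\cdot\big(\mathcal L(\Phi_j^\bv)-\boldsymbol\psi_j(\bv)\big)\Big).
$$
This mean value always has modulus at most $\Pr(\mathscr E)$. Moreover $\mathbf 1_{\mathscr E}$ is an average of exponentials with phases of degree less than $e$. By Lemma \ref{lem:weyl}, the mean value is therefore $O(P^{-K})$ unless there is a $q\leq\Delta$ such that each $q\alpha_j$ lies in
$$
\mathfrak B(\Delta)=\{\alpha\in(\RR/\ZZ)^{p'}:\|\alpha\cdot\mathcal L(\tau^I)\|\leq\Delta/U^I\text{ for all }I\}.
$$
Multiplication by $q$ preserves Haar measure, and $\Delta\lesssim 1$. Thus it suffices to show that $\meas\mathfrak B(\Delta)\lesssim 1/T$.

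Let $\mathscr Y$ be a set of $T$ values of $\mathcal L$ that are attained with $|c_I|\leq\Delta'U^I$, where $1\leq\Delta'\lesssim 1$, and put $\delta=(10N\Delta')^{-1}$. On cutting the range of each $\alpha\cdot\mathcal L(\tau^I)$ into intervals of length $\delta/U^I$, we cover $\mathfrak B(\Delta)$ by $O((\Delta/\delta)^N)\lesssim 1$ translates of $\mathfrak B(\delta)$. On $\mathfrak B(\delta)$ we have $|\sum_{y\in\mathscr Y}\ee(\alpha\cdot y)|\geq T/2$. Parseval's identity now gives $\meas\mathfrak B(\delta)\leq 4/T$.
\end{proof}

\subsection{Boxes with long sides}

\begin{lem}\label{lem:typical}
There is a number $\mathfrak M$, which may depend on $P$ but not on $\theta$ or $Y$, such that
$$
R(\theta,Y)=Z(Y)\big(\mathfrak M+O(P^{-1})\big)
$$
whenever $Y\in\{Y_0,Y_1\}$ and $V_0\geq P^\eta$.
\end{lem}

\begin{proof}
Since $D^n/Z(Y)\leq P^{d+k(2d-1)}$, an error of $O(MP^{-K}D^n)$ is acceptable. We first replace $\chi$ by the periodic function
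$$
\chi^\flat(\x)=\mathbf 1_{\gcd(\nabla F(\x),g_0)=\gamma}\sum_{j\leq M,\ j\mid\x}\mu(j).
$$
As $\x\neq\0$ on the support of $w$, this costs $O(\sum_{j>M}(P/j)^nY^{kn})=O(P^{-K}D^n)$. We must then integrate
$$
S(\alpha)=\sum_{\x,\y_1,\dots,\y_k\in\ZZ^n}\chi^\flat(\x)\,w(\xi,\zeta)\,
\ee\Big(\alpha_0F(\x)+\sum_{i=1}^k\alpha_i\,\y_i\cdot\nabla F(\x)\Big)
$$
over $\alpha\in(\RR/\ZZ)^{k+1}$.

For $\alpha\in\RR^{k+1}$, define a linear functional on forms $G(\tau_0,\dots,\tau_k)$ of degree $d$ by
$$
\lambda_\alpha(G)=\alpha_0G(\bt)+\sum_{i=1}^k\alpha_i\,\bs^{(i)}\cdot\nabla G(\bt).
$$
Then $\lambda_\alpha(\ell_0^d)=\alpha_0$ and $\lambda_\alpha(\ell_0^{d-1}\ell_i)=\alpha_i$. The functionals $\lambda_\alpha$ are precisely those that annihilate all of the forms
\begin{equation}\label{eq:square}
\ell_i\ell_j\tau^J\qquad(1\leq i,j\leq k,\ |J|=d-2).
\end{equation}
In terms of $\bv=(\bv_0,\dots,\bv_k)$, the phase in $S(\alpha)$ is $\lambda_\alpha(F^\bv)=\sum_I\lambda_\alpha(\tau^I)F_I(\bv)$.

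The function $\chi^\flat$ is a linear combination of additive characters, and the moduli of the coefficients sum to $O(M)$. We remove $w$ by partial summation and apply Lemma \ref{lem:weyl} to $F$, with
$$
\Delta=M^{dkN}\leq P^{\eta/16}.
$$
It follows that $S(\alpha)\ll MP^{-K}D^n$, unless $q\lambda_\alpha=\lambda'+\lambda''$ for some $q\leq\Delta$, where $\lambda'$ takes integer values on integral forms and $|\lambda''(\tau^I)|\leq\Delta/V^I$ for all $I$.

Suppose that we are in the second case. By \eqref{eq:ab}, the coefficient of $\tau_l$ is $O(V_l/Y)$ in each of $\ell_1,\dots,\ell_k$, and it is $O(V_l/P)$ in
$$
\tilde\ell=\ell_0+\theta_1\ell_1+\dots+\theta_k\ell_k.
$$
Hence $\lambda''$ is $O(\Delta Y^{-2}V_0^{2-d})$ on the forms \eqref{eq:square}, and this is less than $1$ because $d\geq 3$. On these forms $\lambda''=-\lambda'$ is an integer, so both functionals vanish there. Thus $\lambda'=\lambda_\ba$ and $\lambda''=q\lambda_\beta$, where $\ba\in\ZZ^{k+1}$ and $\alpha=\ba/q+\beta$. Put
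$$
\omega_0=P^d\Big(\beta_0+d\sum_{i=1}^k\theta_i\beta_i\Big),
\qquad
\omega_i=YP^{d-1}\beta_i\quad(1\leq i\leq k).
$$
On evaluating $\lambda''$ at $\tilde\ell^{\,d}$ and at $\tilde\ell^{\,d-1}\ell_i$, we find that $|\omega|\ll\Delta$.

We may therefore restrict the integral to the points $\ba/q+\beta$ with $q\leq\Delta$, $\gcd(\ba,q)=1$ and $|\omega|\leq\Delta^2$. These major arcs are disjoint, since $|\beta|\ll\Delta^2P^{1-d}$. By Euler's identity, the contribution of $\beta$ to the phase is
$$
\Omega_\omega(\xi,\zeta)=\omega_0F(\xi)+\sum_{i=1}^k\omega_i\,\zeta_i\cdot\nabla F(\xi).
$$
For each $j\leq M$ in the definition of $\chi^\flat$, we split the sum into residue classes modulo $Q=qjg_0$ and apply Poisson summation. The point $(\xi,\zeta)$ runs over a coset of $(Q\Gamma)^n$. Every non-zero vector in the dual lattice has length at least $V_0/Q\gg P^{7\eta/8}$, whereas the derivatives of order $h$ of $w\,\ee(\Omega_\omega)$ are $O_h(P^{h\eta/8})$. Thus the non-zero frequencies are negligible, and
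$$
S(\ba/q+\beta)=D^n\,\mathfrak A(\ba/q)\,\mathfrak I(\omega)+O(P^{-K}D^n).
$$
Here $\mathfrak I(\omega)=\int w\,\ee(\Omega_\omega)\,\mathrm d\xi\,\mathrm d\zeta$, and $\mathfrak A(\ba/q)$ is the mean value of the periodic function
$$
\chi^\flat(\x)\,\ee\Big(\frac{a_0F(\x)+\sum_ia_i\,\y_i\cdot\nabla F(\x)}{q}\Big),
$$
where $a_0,\dots,a_k$ now denote the coordinates of $\ba$. Neither quantity depends on $\theta$ or $Y$. Since $D^n\,\mathrm d\beta=Z(Y)\,\mathrm d\omega$, the lemma holds with
\[
\mathfrak M=\sum_{q\leq\Delta}\ \sum_{\substack{\ba\bmod q\\ \gcd(\ba,q)=1}}\mathfrak A(\ba/q)\int_{|\omega|\leq\Delta^2}\mathfrak I(\omega)\,\mathrm d\omega.\qedhere
\]
\end{proof}

\subsection{Boxes with a short side}

In this subsection $Y=Y_0$. For $r\geq 1$, let $\Theta_r$ be the set of $\theta\in[0,1]^k$ for which exactly $r$ of the $V_l$ are less than $P^\eta$. By \eqref{eq:V} we only need to consider $r\leq k$.

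\begin{lem}\label{lem:measure}
If $\theta\in\Theta_r$ then $\bb_0,\dots,\bb_{r-1}$ are linearly independent. Furthermore, $\Theta_r$ is contained in a set of measure $\lesssim P^{-r}$.
\end{lem}

\begin{proof}
For $l<r$ we have $|\bb_l|\lesssim 1$ and $a_l+\bb_l\cdot\theta\lesssim P^{-1}$, by \eqref{eq:ab}. If these $\bb_l$ were dependent, there would be a non-trivial integer relation $\sum_ln_l\bb_l=\0$ with $n_l\lesssim 1$. The integer $\sum_ln_la_l$ would then be $\lesssim P^{-1}$, and hence zero. This contradicts the independence of the vectors $(a_l,\bb_l)$.

There are $\lesssim 1$ choices for $\bb_0,\dots,\bb_{r-1}$. For each independent choice, the map $\theta\mapsto(\bb_l\cdot\theta)_{l<r}\in(\RR/\ZZ)^r$ preserves measure. The second assertion follows.
\end{proof}

To apply Lemma \ref{lem:upper} in the long directions, we need to know that certain evaluation maps have many values. Put $\bt'=(t_r,\dots,t_k)$. We call an integral form $\sum_Ic_I\tau^I$ in $\tau_r,\dots,\tau_k$ \emph{admissible} if $c_I\lesssim V^I$ for all $I$.

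\begin{lem}\label{lem:values}
Let $\theta\in\Theta_r$. For $1\leq e\leq d$, the map $G\mapsto G(\bt')$ takes $\gg P^e$ values on admissible forms of degree $e$. The map $G\mapsto\nabla G(\bt')$ takes $\gg P^{d+(k-r)(d-1)}$ values on admissible forms of degree $d$.
\end{lem}

\begin{proof}
For $(t,\bs)\in\ZZ^{k+1}$, the linear form $t\ell_0+\sum_is_i\ell_i$ takes the value $t$ at $\bt$, and its coefficient of $\tau_l$ is $a_lt+\bb_l\cdot\bs$. Let $b\lesssim 1$ be a non-zero $r\times r$ minor of the matrix with rows $\bb_0,\dots,\bb_{r-1}$.

Given an integer $0\leq t\leq P$, let $\bs$ be an integer vector nearest to $t\theta$. Then $a_lt+\bb_l\cdot\bs\ll V_l$ for all $l$, by \eqref{eq:reduced}. Cramer's rule provides $\bs'\in\ZZ^k$ with $|\bs'|\lesssim 1$ and
$$
\bb_l\cdot\bs'=-b(a_lt+\bb_l\cdot\bs)\qquad(l<r).
$$
The form attached to $(bt,b\bs+\bs')$ does not involve $\tau_0,\dots,\tau_{r-1}$. It is admissible, and its value at $\bt'$ is $bt$. In the same way, the solutions of $\bb_0\cdot\bs'=\dots=\bb_{r-1}\cdot\bs'=0$ give linearly independent admissible linear forms $\kappa_1,\dots,\kappa_{k-r}$ that vanish at $\bt'$.

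By expansion in base $\lfloor P\rfloor$, every integer $0\leq t<\lfloor P\rfloor^e$ is a sum of $e$ products of $e$ integers from $[0,P]$. Hence $b^et$ is the value at $\bt'$ of an admissible form of degree $e$. This proves the first assertion.

Select one form for each of these values, and consider the sums
$$
G=G_0+\kappa_1G_1+\dots+\kappa_{k-r}G_{k-r},
$$
where $G_0$ is a selected form of degree $d$ and the other $G_i$ are selected forms of degree $d-1$. By Euler's identity, $\nabla G(\bt')$ determines $G(\bt')=G_0(\bt')$, and hence $G_0$. It then determines $\sum_{i\geq 1}G_i(\bt')\nabla\kappa_i$, and hence every $G_i$. This proves the second assertion.
\end{proof}

The polars $\partial_\bu F$ need not satisfy \eqref{eq:pencil}, as one sees by taking $F$ to be diagonal. We therefore need to control the set
$$
\mathscr S=\{\bu\in\CC^n:\cod\partial_\bu F<c\}.
$$

\begin{lem}\label{lem:polar}
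We have $\dim\mathscr S\leq c$. Moreover, $\partial_\bu F\neq 0$ for all $\bu\neq\0$.
\end{lem}

\begin{proof}
Note that $\nabla\partial_\bu F(\x)=\Hess F(\x)\bu$. The cone $\{(\x,\bu):\Hess F(\x)\bu=\0\}$ meets the diagonal of $\CC^{2n}$ only at the origin, since $\Hess F(\x)\x=(d-1)\nabla F(\x)$. This gives the second assertion, and it shows that the cone has dimension at most $n$. The first assertion follows, since the fibres over $\mathscr S$ have dimension greater than $n-c$.
\end{proof}

\begin{lem}\label{lem:exceptional}
If $\theta\in\Theta_r$ then $R(\theta,Y_0)\lesssim P^{r-1}Z(Y_0)$.
\end{lem}

\begin{proof}
Choose $\bv_0,\dots,\bv_k$ independently and uniformly from the integer points in cubes of sides $\asymp V_0,\dots,V_k$, centred at the origin and large enough to cover the support of $w$. Write $\bu_l=\bv_l$ for $l<r$, and put $\bu=(\bu_0,\dots,\bu_{r-1})$ and $\bv=(\bv_r,\dots,\bv_k)$. Consider the events
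\begin{align*}
\mathscr I&:\quad \bu_0,\dots,\bu_{r-1}\text{ are linearly independent},\\
\mathscr E&:\quad \bu_l\cdot\nabla F(\x)=0\quad(l<r),\\
\mathscr A&:\quad \bv_l\cdot\nabla F(\x)=0\quad(l\geq r).
\end{align*}
All three hold for any solution counted by $R(\theta,Y_0)$, so that
$$
R(\theta,Y_0)\ll D^n\Pr(\mathscr I\cap\mathscr E\cap\mathscr A).
$$

For fixed $\bu$, the vector $\x$ differs from $\sum_{l\geq r}t_l\bv_l$ by a constant. Hence $(\bv_l\cdot\nabla F(\x))_{l\geq r}$ agrees with $\nabla F^\bv(\bt')$ up to terms of degree less than $d$ in $\bv$, and $\mathscr E$ is defined by polynomials of degree less than $d$. Lemmas \ref{lem:upper} and \ref{lem:values} give
$$
\Pr(\mathscr A\cap\mathscr E\mid\bu)\lesssim P^{-d-(k-r)(d-1)}\Pr(\mathscr E\mid\bu)+P^{-K}.
$$
Since $D^nP^{-d-k(d-1)}=Y_0^kZ(Y_0)\lesssim Z(Y_0)$, it remains to prove that
\begin{equation}\label{eq:goal}
\Pr(\mathscr I\cap\mathscr E)\lesssim P^{-r(d-2)-1}.
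\end{equation}

For $\bu\in\mathscr I$, let $E_\bu$ be the subspace spanned by those rational linear combinations of the $\bu_l$ that lie in $\mathscr S$. We treat each value $j=\dim E_\bu$ separately. The corresponding tuples $\bu$ lie in the image of $\mathscr S^j\times(\CC^n)^{r-j}\times\mathrm{GL}_r(\CC)$ under change of basis. By Lemma \ref{lem:polar} they lie in a fixed variety of codimension at least $j(n-c)-r^2$. We cut the box for $\bu$ into cubes of side $\asymp V_0\gg Y_0$, and use the trivial bound for the integer points of a variety in each cube. In view of \eqref{eq:sizes}, this yields
\begin{equation}\label{eq:special}
\Pr(\mathscr I,\ \dim E_\bu=j)\ll Y_0^{-j(n-c)+r^2}\lesssim P^{-j(d-2)}.
\end{equation}

Suppose that $j<r$, and choose $r-j$ of the $\bu_l$ that are independent modulo $E_\bu$. Their polars $\partial_{\bu_l}F$ have coefficients $O(P^\eta)$ and satisfy \eqref{eq:pencil}. Moreover $\bu_l\cdot\nabla F(\x)$ agrees with $(\partial_{\bu_l}F)^\bv(\bt')$ up to terms of degree less than $d-1$. We apply Lemmas \ref{lem:upper} and \ref{lem:values} with $e=d-1$ and no side conditions, finding that
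$$
\Pr(\mathscr E\mid\bu)\lesssim P^{-(r-j)(d-1)}.
$$
Together with \eqref{eq:special}, this contributes $\lesssim P^{-r(d-2)-(r-j)}$ to \eqref{eq:goal}, which is enough.

Suppose finally that $j=r$. For fixed $\bu$ the coordinates of $\x$ are independent, and each is a translate of $\bt'\cdot\mathbf c$, where $\mathbf c$ is uniform in a box with sides $\asymp V_r,\dots,V_k$. Take a level set of $\bt'\cdot\mathbf c$ in this box, and translate it by the coefficient vectors of $\gg P$ admissible linear forms with distinct values at $\bt'$. These translates are disjoint and lie in a box with sides $\lesssim V_l$. Thus no coordinate of $\x$ takes any value with probability more than $\lesssim P^{-1}$. The polynomial $\partial_{\bu_0}F$ is non-zero by Lemma \ref{lem:polar}, and so the Schwartz--Zippel argument gives $\Pr(\mathscr E\mid\bu)\lesssim P^{-1}$. On combining this with \eqref{eq:special}, we complete the proof of \eqref{eq:goal}.
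\end{proof}

\subsection{Proof of Theorem \ref{t:2}}

When $(\theta,Y)=(\0,Y_1)$ we have $V_0\gg P$, by \eqref{eq:V}. Hence both Lemma \ref{lem:typical} and \eqref{eq:long} apply, and a comparison of the two shows that
$$
\mathfrak M=P^{d-n}\sum_{F(\x)=0}\chi(\x)W_\gamma(\x/P)\,\langle f\rangle+O(P^{-1}).
$$
In particular $\mathfrak M\ll 1$. On the other hand, Lemmas \ref{lem:typical}, \ref{lem:measure} and \ref{lem:exceptional} give
$$
\int_{[0,1]^k}\frac{R(\theta,Y_0)}{Z(Y_0)}\,\mathrm d\theta-\mathfrak M
\lesssim P^{-1}+\sum_{r=1}^kP^{-r}(P^{r-1}+1)\lesssim P^{-1}.
$$
By our choice of $\eta$ the left hand side is $O(P^{-1/2})$. We insert \eqref{eq:short} and sum over $\gamma\mid g_0$. Each rational point arises from the two vectors $\pm\x$, and the theorem follows.

\section{Back to tangent lattices}\label{s:3}

We assume \eqref{eq:n} throughout this section, and note that it continues to hold if $k$ is replaced by a smaller positive integer. We write $\min(L)$ for the length of a shortest non-zero vector of $L$. For a set $\Omega\subset\mathscr P_k$, we abbreviate $\Sigma_{\mathbf 1_\Omega}$ to $\Sigma_\Omega$.

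\begin{lem}\label{lem:limit}
If $f$ is continuous and compactly supported on $\mathscr P_k$, then $\int\Sigma_f\,\mathrm d\nu_B\to\langle f\rangle$ as $B\to\infty$. If $\Omega\subset\mathscr P_k$ is compact, then
$$
\limsup_{B\to\infty}\int\Sigma_\Omega\,\mathrm d\nu_B\leq\langle\mathbf 1_\Omega\rangle.
$$
\end{lem}

\begin{proof}
Suppose first that $f$ is smooth and non-negative. We approximate the characteristic function of $(\frac12,1]$ from above and below by smooth functions $W$. Theorem \ref{t:2} and \eqref{eq:birch} then give
$$
\sum_{B/2<H(x)\leq B}\Sigma_f(L_x)=\tfrac12c_X\langle f\rangle B+o(B),
$$
and we sum this over dyadic intervals. Both assertions now follow by approximation, since $\Sigma_f$ is monotone in $f$.
\end{proof}

The function $\Sigma_f$ is unbounded on $\mathscr L_m$, and so we must check that its mean is not carried by a few very degenerate lattices.

\begin{lem}\label{lem:cusp}
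Let $\Omega\subset\mathscr P_k$ be compact. For each $0<\sigma<1$ there is a $\delta\in(0,\sigma]$ such that
$$
\limsup_{B\to\infty}\int_{\min(L)\leq\delta}\Sigma_\Omega(L)\,\mathrm d\nu_B(L)\ll\sigma,
$$
where the implied constant does not depend on $\sigma$.
\end{lem}

\begin{proof}
We may assume that $\Omega$ is invariant under permutations of the $k$ indices. By compactness there are constants $R\geq 1$ and $\kappa>0$ such that every tuple with Gram matrix in $\Omega$ has the following two properties. First, $|\z_i|\leq R$ for all $i$. Second, for every unit vector there is an $i$ such that its distance from the span of $\{\z_j:j\neq i\}$ is at least $\kappa$.

Take $\delta<\min\{\sigma,R^{1-m}\}$, and suppose that $L$ has a non-zero vector $\z$ with $|\z|\leq\delta$. Let $L(R)$ be the set of vectors in $L$ of length at most $R$. It spans a proper subspace of $\RR^m$, since otherwise $\z$ and $m-1$ of its elements would generate a sublattice of full rank and covolume at most $\delta R^{m-1}<1$.

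At the cost of a factor $k$, we need only count the tuples for which the second property holds for $\z/|\z|$ with $i=k$. Fix $\z_1,\dots,\z_{k-1}$ from such a tuple, and let $\pi$ be the projection onto their orthogonal complement. There are at most $\#L(R)$ choices for $\z_k$. The set $\pi(L(R))$ lies in a ball of radius $R$ and dimension at most $m-k$. Hence there is a $\z^*\in L(R)$ such that $|\pi(\z'-\z^*)|\leq\sigma$ for $\gg\sigma^{m-k}\#L(R)$ vectors $\z'\in L(R)$. Choose an integer $j$ with $2\sigma\leq|\pi(j\z)|\leq 3\sigma$. The vectors $\z''=\z'-\z^*+j\z$ are distinct elements of $L$, and they satisfy
$$
\sigma\leq|\pi(\z'')|\leq 4\sigma,\qquad|\z''|\leq 2R+3/\kappa.
$$

These conditions confine the Gram matrix of $(\z_1,\dots,\z_{k-1},\z'')$ to a compact set $\Omega_\sigma\subset\mathscr P_k$ with $\langle\mathbf 1_{\Omega_\sigma}\rangle\ll\sigma^{m-k+1}$. We have shown that $\Sigma_\Omega(L)\ll\sigma^{k-m}\Sigma_{\Omega_\sigma}(L)$, and it remains to apply Lemma \ref{lem:limit} to $\Omega_\sigma$.
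\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
If $\min(L)\leq\sigma$, then some multiple of a shortest vector has length in $[\sigma/2,\sigma]$. Lemma \ref{lem:limit} with $k=1$ therefore gives
$$
\limsup_{B\to\infty}\nu_B\{\min(L)\leq\sigma\}\ll\sigma^m.
$$
Tightness follows from Mahler's compactness criterion.

Let $\nu$ be a weak limit, and let $f\geq 0$ be continuous and compactly supported on $\mathscr P_j$, where $1\leq j\leq k$. Take $\sigma$ and $\delta$ as in Lemma \ref{lem:cusp}, applied to the support of $f$. Let $\Xi:\mathscr L_m\to[0,1]$ be a continuous function that equals $1$ when $\min(L)\geq\delta$ and $0$ when $\min(L)\leq\delta/2$. Then $\Xi\Sigma_f$ is continuous and compactly supported, so Lemmas \ref{lem:limit} and \ref{lem:cusp} yield $\int\Xi\Sigma_f\,\mathrm d\nu=\langle f\rangle+O(\sigma)$. On letting $\sigma\to 0$ we obtain
\begin{equation}\label{eq:rogers}
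\int\Sigma_f\,\mathrm d\nu=\langle f\rangle.
\end{equation}
Both sides define Radon measures on $\mathscr P_j$, and so \eqref{eq:rogers} holds for all Borel functions $f\geq 0$. The mean value theorem of Siegel \cite{Sie} and Rogers \cite{R} states that \eqref{eq:rogers} also holds for $\haar$, provided that $j<m$.

A $k$-tuple of vectors in $L$ is a homomorphism $\ZZ^k\to L$, whose kernel is a primitive sublattice. For each primitive sublattice, fix a basis of the quotient of $\ZZ^k$ by it. The tuples with a given kernel of corank $j$ then correspond to the linearly independent $j$-tuples in $L$. In this way $\prod_{i\leq k}\widehat f_i(L)$ is expressed as a countable sum of functions $\Sigma_f(L)$, with $f\geq 0$ and $1\leq j\leq k$. This proves \eqref{eq:moments} when no dual lattice is present, and likewise for products of fewer than $k$ factors.

To include the dual lattice, put $g_a(r)=\exp(-\pi ar^2)$ for $a>0$. Poisson summation gives
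$$
1+\widehat g_a(L^*)=a^{-m/2}\big(1+\widehat g_{1/a}(L)\big).
$$
On covering $\RR^m$ by cubes of diameter $1$, we see that $\widehat g_a(L)\ll_a\#\{\z\in L:|\z|\leq 1\}$. By a theorem of Schmidt \cite{Sch1}, the right hand side has finite Haar moments of every order less than $m$. Hence \eqref{eq:moments} holds, with both sides finite, whenever $f_i=g_{a_i}$ for all $i$. Now each side of \eqref{eq:moments} is the integral of $f_1(r_1)\cdots f_k(r_k)$ against a measure on $(0,\infty)^k$. These two measures have the same finite Laplace transform in the variables $r_i^2$, and so they are equal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:free}]
We have
$$
\ell(x)=\max\Big\{1+\frac{m\,\sigma_{\min}(L_x)}{\log H(x)},\,0\Big\},
$$
and $\sigma_{\min}$ is bounded on compact subsets of $\mathscr L_m$. Part (1) therefore follows from tightness and \eqref{eq:birch}.

For part (2), let $v_j$ be the volume of the unit ball in $\RR^j$, so that $v_j^{-1/j}\sim\sqrt{j/(2\pi\mathrm e)}$. Kabatiansky and Levenshtein \cite{KL} proved that every sphere packing of $\RR^j$ has density at most $2^{-(0.599+o(1))j}$. Thus a lattice of rank $j$ and covolume at most $1$ has a non-zero vector of length at most $(2^{0.401}+o(1))v_j^{-1/j}$. Since $2^{0.401-1/2}<0.934$, this length is at most $r=0.94\,v_m^{-1/m}$ for all $j\leq m/2$, once $m$ exceeds an absolute constant. We ensure the latter by enlarging $C_0$.

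If $L\in\mathscr L_m$ is not semistable, then it has a primitive sublattice of covolume less than $1$, whose annihilator in $L^*$ has the same covolume. One of these two has rank at most $m/2$. Hence $L$ lies in the closed set
$$
\mathscr C=\{L:\min(L)\leq r\text{ or }\min(L^*)\leq r\}.
$$
Non-zero vectors occur in pairs, so Theorem \ref{t:1} and Siegel's formula give $\nu(\mathscr C)\leq v_mr^m=0.94^m$ for every weak limit $\nu$. By tightness we deduce that $\limsup\nu_B(\mathscr C)\leq 0.94^m$, which proves part (2).

Finally, $\sigma_{\max}(T_x)\geq m^{-1}\log H(x)$, with equality when $T_x$ is semistable. Thus part (3) follows from part (2) and \eqref{eq:birch}, applied with $B^m$ in place of $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:poisson}]
Fix finitely many volumes, and count the non-zero pairs $\pm\z\in L$ in the centred balls with these volumes. By Theorem \ref{t:1}, any given joint moment of these counts takes its Haar value as soon as $n$ is large enough. S\"odergren \cite[Theorem 4]{So} has shown that, as the dimension grows, the Haar moments tend to the corresponding moments for a Poisson process of intensity $\frac12$. The latter moments determine their distribution. Hence the counts converge jointly in distribution, and therefore so does $(\mathscr V_1,\dots,\mathscr V_J)$. The same argument applies to $L^*$, since $\haar$ is invariant under duality.
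\end{proof}

\end{document}
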